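\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Transition probabilities of multi--species $q$--TAZRP and ASEP on a ring with arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove contour integral formulas for the transition probabilities of the inhomogeneous multi--species $q$--TAZRP and of the multi--species ASEP on a ring. The size of the ring, the number of species and the initial configuration are arbitrary, and the formulas also record the current of each species. The integrand is built from explicit $R$--matrices. The $q$--TAZRP on $\Z$ is a special case, so the $q$--exchangeability assumption in Kuan's theorem is removed. We also write the joint generating function of all the currents as one $N$--fold integral, with no sum over permutations.

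The proofs use a sum over the extended affine symmetric group. For the $q$--TAZRP the unwanted terms vanish one at a time. For the ASEP they cancel in groups, which we show by deforming the integrand so that its poles become simple.
\end{abstract}

\section{Introduction}

The transition probabilities of $N$ particles in the ASEP (asymmetric simple exclusion process \cite{Sp}) or the $q$--TAZRP ($q$--deformed totally asymmetric zero range process \cite{SW}) can be computed by the Bethe Ansatz. On $\Z$, this was done by Tracy and Widom \cite{TW} for the ASEP, by Korhonen and Lee \cite{KL} for the $q$--TAZRP, and by Wang and Waugh \cite{WW} for the $q$--TAZRP with site--dependent rates. Both processes have multi--species versions \cite{Li,T}. Kuan \cite{K} showed that if the initial order of the species is $q$--exchangeable, then the multi--species distribution on $\Z$ is the single--species integral times an explicit factor.

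Beyond this, two kinds of results are available. The first allows a deterministic order of the species, on $\Z$. For the ASEP, Tracy and Widom \cite{TW2} had already given a formula with recursively defined amplitudes; see also Lee \cite{Lee}. Borodin and Wheeler \cite{BW} developed a Plancherel theory for homogeneous coloured vertex models, which degenerate to both processes, and de Gier, Mead and Wheeler \cite{GMW} derived ASEP formulas from it. The second kind allows a ring, with one species. Baik and Liu \cite{BL} treated the TASEP, and Liu, Saenz and Wang \cite{LSW} treated the ASEP and the inhomogeneous $q$--TAZRP; see \cite{FP} for the XXZ chain. For several species on a ring, the Bethe Ansatz has given long--time information, such as joint cumulants of the currents with one second class particle \cite{P}. To our knowledge, no contour integral formula for the transition probabilities was known in that setting.

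In this paper we allow the ring, any number of species and any initial configuration at the same time. Theorem \ref{Main} (inhomogeneous $q$--TAZRP) and Theorem \ref{MainASEP} (ASEP) give the joint law of the configuration and of the currents of all species at time $t$. The ring enters only through the factor $\prod_j(1-\beta(z_j)K_j)^{-1}$, where $\beta$ is a scalar function and $K_1,\ldots,K_N$ are explicit commuting matrices. Setting the current--counting parameters to zero gives the inhomogeneous multi--species $q$--TAZRP on $\Z$ with any initial condition, and averaging over the initial order then gives the factorization of \cite{K}. Theorem \ref{Currents} sums over the final configurations. It is a multi--species counterpart of the one--point formulas of \cite{LSW}, which for the $q$--TAZRP required equal rates. We do not address asymptotics.

Several ingredients come from earlier work. The sum over an affine Weyl group is the idea of \cite{LSW}. Bethe vectors with values in a Hecke module appear in \cite{TW2,T}, and matrix--valued Bethe equations on a circle appear in \cite{EOS}; see \cite{BuP} for the periodic ASEP as a walk on the affine Hecke algebra. The main new step is the proof of the initial condition for the ASEP, where two particles may cross many times and the integrand has poles of high order. We split these poles with inhomogeneities, as in \cite{BP}, but choose the inhomogeneities to be \emph{non--periodic}. The cancellation then reduces to the vanishing of certain determinants with entries $0$ and $1$.

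Section \ref{S2} contains the algebraic preliminaries. Sections \ref{S3} and \ref{S4} treat the $q$--TAZRP and the ASEP, and section \ref{S5} treats the currents in both models.

\section{Background and preliminary lemmas}\label{S2}

\subsection{Affine permutations}
We use standard facts about affine permutations; see e.g. section 8.3 of \cite{BB}. Let $\hS(N)$ be the group of bijections $w:\Z\to\Z$ with $w(i+N)=w(i)+N$. The elements preserving $\{1,\ldots,N\}$ form the symmetric group $S(N)$. For $i\not\equiv j \pmod N$, let $(i\ j)$ be the element which exchanges $i+aN$ and $j+aN$ for all $a\in\Z$. Set $s_i=(i\ \ i+1)$ and $\omega(i)=i-1$. Then $\hS(N)$ is the semidirect product of the Coxeter group generated by the $s_i$, $i\in\Z/N\Z$, with the infinite cyclic group generated by $\omega$, and $\omega s_{i+1}\omega^{-1}=s_i$. (If $N=1$ there are no $s_i$.) The group acts on sequences by $(w\cdot z)_i=z_{w^{-1}(i)}$.

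An \emph{inversion} of $w$ is a pair $(i,j)$ with $i<j$ and $w(i)>w(j)$, where $(i,j)$ is identified with $(i+N,j+N)$. If $w$ has $l=l(w)$ inversions, it has a reduced expression $w=\omega^{m}s_{i_l}\cdots s_{i_1}$. We call $m$ the \emph{degree} of $w$.

For $1\le j\le N$, the element
\[
\tau_j=s_js_{j+1}\cdots s_{N-1}\,\omega\, s_1s_2\cdots s_{j-1}
\]
sends $j$ to $j-N$ and fixes the other residue classes. Each $w$ is uniquely of the form $\sigma\tau^\lambda$, with $\sigma\in S(N)$, $\lambda\in\Z^N$ and $\tau^\lambda=\prod_j\tau_j^{\lambda_j}$, and its degree is $\sum_j\lambda_j$. Extend $\lambda$ periodically. Then $\lambda_i=\lceil i/N\rceil-\lceil w(i)/N\rceil$, so
\begin{equation}\label{mono}
\lambda_i\le\lambda_j\quad\text{for every inversion $(i,j)$ of $\sigma\tau^\lambda$.}
\end{equation}

\subsection{$q$--notation}
Throughout, $0<q<1$. We write $[m]_q=(1-q^m)/(1-q)$, $[m]_q^!=[1]_q\cdots[m]_q$ and $(a;p)_m=\prod_{i=0}^{m-1}(1-ap^i)$. Define
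\[
c(z,z')=\frac{z'-z}{z'-qz},\qquad S(z,z')=\frac{qz'-z}{z'-qz}=\frac{c(z,z')}{c(z',z)},\qquad \Delta(z)=\prod_{1\le i<j\le N}c(z_i,z_j).
\]
For $x<y$, the product $\prod_{s=y}^{x}f(s)$ means $\prod_{s=x+1}^{y-1}f(s)^{-1}$. In $N$--fold integrals, $dz$ stands for $\prod_j dz_j/(2\pi \mathrm{i})$, and similarly for $d\xi$. All circles are oriented counterclockwise.

\subsection{The state space}
The ring has sites $1,\ldots,L$, where $L\ge2$. There are $N_a$ particles of species $a$ for $1\le a\le n$, and $N=N_1+\cdots+N_n$. Smaller species have higher priority. Let $k=(k_1\le\cdots\le k_N)$ be the sequence containing each $a$ exactly $N_a$ times. A \emph{word} is a rearrangement of $k$. Let
\[
\mathcal{W}=\{\bx\in\Z^N: L\ge x_1\ge\cdots\ge x_N\ge1\},\qquad \mathcal{W}^+=\{\bx\in\mathcal W: x_1>\cdots>x_N\}.
\]
For $\bx\in\mathcal W$ and a word $\nu$, the pair $(\bx,\nu)$ represents the configuration $\eta$ with a particle of species $\nu_i$ at $x_i$ for each $i$. Let $\eta_a^s$ be the number of particles of species $a$ at site $s$, and set
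\[
W(\eta)=\prod_{s,a}[\eta_a^s]_q^! .
\]
Let $\inv(\nu)$ be the number of pairs $i<j$ with $\nu_i>\nu_j$, and let $\inv_\bx(\nu)$ count those which also have $x_i=x_j$. Each configuration has exactly one representative with $\inv_\bx(\nu)=0$, which we call \emph{sorted}. It corresponds to the minimal double coset representative used in \cite{K}.

Every vector of positions $\bx\in\Z^N$ is extended to a sequence by
\[
x_{i+N}=x_i-L .
\]
This sequence is weakly decreasing if $\bx\in\mathcal W$ and strictly decreasing if $\bx\in\mathcal W^+$. If $w=\sigma\tau^\lambda$, then $x_{w(j)}=x_{\sigma(j)}+L\lambda_j$.

The \emph{current} $J_a(t)$ is the number of jumps of species $a$ from site $L$ to site $L+1\equiv1$ up to time $t$, minus the number of jumps back across the same bond. For nonzero complex numbers $\theta_1,\ldots,\theta_n$, write $\theta^{J}=\prod_a\theta_a^{J_a}$. We will compute
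\[
P(\eta;t)=\E\left[\theta^{J(t)}\,1_{\{\eta(t)=\eta\}}\right].
\]
The number of jumps is dominated by a Poisson variable, so this Laurent series converges for all such $\theta$. Its coefficients are the probabilities $\mathrm{Prob}(\eta(t)=\eta,\ J(t)=J)$. The functions $P(\eta;t)$ solve the master equation in which each gain term is multiplied by $\theta$ raised to the corresponding increment of $J$. This is a finite linear system, so its solution is determined by the initial condition.

\subsection{$R$--matrices}
Let $V$ be the vector space with basis $e_\nu$ indexed by words. Write $[v]_\nu$ for the coordinates of $v\in V$, and $\one v$ for their sum. For $1\le i<N$, let $T_i$ act on the letters in places $i,i+1$ by
\[
T_i\,e_{\ldots aa'\ldots}=\begin{cases} q\,e_{\ldots a'a\ldots}, & a\le a',\\ e_{\ldots a'a\ldots}+(q-1)\,e_{\ldots aa'\ldots}, & a>a'.\end{cases}
\]
This is the usual action of the Hecke algebra on words \cite{J}: the $T_i$ satisfy the braid relations and $(T_i-q)(T_i+1)=0$. Define $T_\sigma$ for $\sigma\in S(N)$ using a reduced expression. Note that $\one T_i=q\one$, and that
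\begin{equation}\label{coord}
[T_iv]_\nu=[v]_{s_i\cdot\nu}\ \text{ if }\nu_i<\nu_{i+1},\qquad [T_iv]_\nu=q[v]_{\nu}\ \text{ if }\nu_i=\nu_{i+1}.
\end{equation}
Set
\[
\Omega\, e_{\nu_1\nu_2\ldots\nu_N}=\theta_{\nu_1}e_{\nu_2\ldots\nu_N\nu_1},\qquad T_0=\Omega T_1\Omega^{-1}.
\]
Then $\Omega T_{i+1}\Omega^{-1}=T_i$ for all $i\in\Z/N\Z$. For $i=N-1$ this uses that $T_1$ commutes with multiplication by $\theta_{\nu_1}\theta_{\nu_2}$. By conjugation, the affine braid relations hold as well. Define
\[
R_i(z,z')=-1+c(z,z')\,(T_i+1).
\]
This operator equals $S(z,z')$ on the eigenspace $T_i=q$ and equals $-1$ on the eigenspace $T_i=-1$. Hence
\[
R_i(z',z)R_i(z,z')=1,\qquad R_i(z,z)=-1,\qquad R_i(z,\infty)=T_i .
\]
For $N\ge3$ it is the standard solution \cite{J} of the Yang--Baxter equation
\[
R_i(z_2,z_3)R_{i+1}(z_1,z_3)R_i(z_1,z_2)=R_{i+1}(z_1,z_2)R_i(z_1,z_3)R_{i+1}(z_2,z_3).
\]

\begin{proposition}\label{Cocycle}
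Fix $\gamma\neq0$ and extend the variables $z_1,\ldots,z_N$ by $z_{i+N}=\gamma z_i$. There is a unique family of $\mathrm{End}(V)$--valued rational functions $A_w(z)$, $w\in\hS(N)$, such that
\[
A_{s_i}(z)=R_i(z_i,z_{i+1}),\qquad A_\omega(z)=\Omega,\qquad A_{uw}(z)=A_u(w\cdot z)A_w(z).
\]
It has the following properties.

(a) $A_w(z)$ is $\Omega^{\deg w}$ times a product of $R$--matrices, with one factor $R_{\bullet}(z_i,z_j)$ for each inversion $(i,j)$ of $w$.

(b) Suppose that $z_a\ne qz_b$ for all $a,b\in\Z$, and that $z_i=z_j$ for some $i\not\equiv j$. Then $A_{w(i\ j)}(z)=-A_w(z)$.
\end{proposition}
\begin{proof}
Since $R_i(z,z')$ depends only on $z/z'$, the function $A_{s_i}$ depends only on $i$ modulo $N$. The identities above show that the defining relations of $\hS(N)$ are respected, so $A_w$ is well defined. Part (a) follows from a reduced expression, because each letter creates one inversion.

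For (b), choose $u$ with $u(i)=1$ and $u(j)=2$. Then $(i\ j)=u^{-1}s_1u$, and $s_1$ fixes $u\cdot z$. So $A_{(i\ j)}(z)=A_{u^{-1}}(u\cdot z)R_1(z_i,z_j)A_u(z)=-1$. Since $(i\ j)$ fixes $z$, the claim follows.
\end{proof}

For $S(N)$, part (b) is the pairing used in \cite{TW2}. \emph{Except in section \ref{Deform}, we take $\gamma=1$.} Then the $\tau_j$ fix $z$, so the matrices
\begin{equation}\label{K}
K_j=A_{\tau_j}(z)=R_j(z_{j+1},z_j)\cdots R_{N-1}(z_N,z_j)\;\Omega\;R_1(z_1,z_j)\cdots R_{j-1}(z_{j-1},z_j)
\end{equation}
commute, and $A_{\sigma\tau^\lambda}=A_\sigma\prod_jK_j^{\lambda_j}$. For $\sigma\in S(N)$, the matrix $A_\sigma$ does not depend on $\theta$, and
\begin{equation}\label{scalar}
\one A_\sigma=a_\sigma\one,\qquad\text{where}\quad a_\sigma=\prod_{\text{inversions }(i,j)\text{ of }\sigma}S(z_i,z_j)=\frac{\Delta(z)}{\Delta(\sigma\cdot z)} .
\end{equation}

\noindent\textbf{Example.} Take two particles of different species. In the basis $e_{12},e_{21}$, with $c=c(z,z')$,
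\[
R_1(z,z')=\begin{pmatrix}c-1&c\\qc&qc-1\end{pmatrix},\quad \Omega=\begin{pmatrix}0&\theta_2\\\theta_1&0\end{pmatrix},\quad K_1=R_1(z_2,z_1)\Omega,\quad K_2=\Omega R_1(z_1,z_2).
\]
In general, each entry of $A_w$ is a sum, over subwords of a reduced expression, of products of the factors $c$, $qc$, $c-1$, $qc-1$, $S$ and $\theta_a^{\pm1}$.

\begin{lemma}\label{Sym}
Let $\mathcal T=\sum_{\sigma\in S(N)}T_\sigma$.

(a) For every word $\mu$,
\[
\mathcal Te_\mu=\sum_{\sigma\in S(N)}q^{l(\sigma)}e_{\sigma\cdot k}=\prod_a[N_a]_q^!\sum_\nu q^{\inv(\nu)}e_\nu .
\]

(b) $\sum_{\sigma\in S(N)}A_\sigma(z)=\Delta(z)\,\mathcal T$. In particular, $\sum_{\sigma}\Delta(\sigma\cdot z)^{-1}=[N]_q^!$.
\end{lemma}
\begin{proof}
(a) Since $k$ is increasing, induction on $l(\sigma)$ gives $T_\sigma e_k=q^{l(\sigma)}e_{\sigma\cdot k}$. Also $\mathcal TT_i=T_i\mathcal T=q\mathcal T$, so $\mathcal Te_\mu=\mathcal Te_k$. The second equality comes from summing over the cosets of the stabilizer of $k$.

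(b) By Proposition \ref{Cocycle}, $\prod_{i<j}(z_j-qz_i)\sum_\sigma A_\sigma$ is a homogeneous polynomial of degree $\binom N2$ which vanishes when $z_i=z_j$. So $\sum_\sigma A_\sigma$ is $\Delta$ times a constant matrix. In the limit $|z_1|\ll\cdots\ll|z_N|$ we have $\Delta\to1$ and $A_\sigma\to T_\sigma$. For the last claim, apply $\one$ and use \eqref{scalar}.
\end{proof}

\subsection{Summing over the windings}\label{Contours}
Each model comes with a function $\beta$ and two circles $\cC,\cC'$.

For the $q$--TAZRP with rates $b_1,\ldots,b_L>0$, let
\[
\beta(z)=\prod_{s=1}^L\frac{b_s}{b_s-z},\qquad \cC=\{|z|=\rho\},\qquad \cC'=\{|z|=\rho'\},
\]
where $\rho>\max_sb_s$ is fixed and $\rho'\ge2\rho/q$.

For the ASEP the integration variable is $\xi$, and
\[
z=\frac{1-\xi}{1-q\xi},\qquad\beta(z)=\xi^L,\qquad \cC=\{|\xi|=1/4\},\qquad\cC'=\{|\xi|=\rho'\},
\]
where $\rho'<1/4$. In these variables
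\begin{equation}\label{cxi}
c(z,z')=\frac{\xi-\xi'}{1+q\xi\xi'-(1+q)\xi'},
\end{equation}
which is holomorphic for $|\xi|,|\xi'|\le1/4$.

In both cases $c$ is bounded on $(\cC\cup\cC')^2$, uniformly in $\rho'$. So there is a constant $C_0$, independent of $\rho'$ and $\theta$, with $\|K_j^{\pm1}\|\le C_0\max_a|\theta_a^{\pm1}|$ whenever all variables lie on $\cC\cup\cC'$. We say that $\theta$ is \emph{large} if $\min_a|\theta_a|>2C_0\max_\cC|\beta|^{-1}$. Given $\theta$, we always choose $\rho'$ so that $2C_0\max_a|\theta_a|\max_{\cC'}|\beta|<1$. Write $\beta_j=\beta(z_j)$.

\begin{lemma}\label{Sum}
Let $\theta$ be large, let $\sigma\in S(N)$, and let $f$ be holomorphic when each variable lies in the closed annulus between $\cC$ and $\cC'$. Then
\[
\sum_{\lambda\in\Z^N}\int_{\cC^N}f\,A_\sigma\prod_{j}(\beta_jK_j)^{\lambda_j}=\int_{(\cC'-\cC)^N}f\,A_\sigma\prod_j(1-\beta_jK_j)^{-1},
\]
and the term indexed by $\lambda$ is $O\big(2^{-\sum_j|\lambda_j|}\sup|f|\big)$.
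\end{lemma}
\begin{proof}
In the term indexed by $\lambda$, move all variables with $\lambda_j\ge0$ together from $\cC$ to $\cC'$. For the ASEP there are no poles to cross. For the $q$--TAZRP, the poles of $A_{\sigma\tau^\lambda}$ are at $z_j=qz_i$ with $(i,j)$ an inversion. By \eqref{mono}, $|z_j|\ge|z_i|$ during the deformation, so none is crossed. On the new contours, $\|\beta_jK_j\|\le1/2$ if $\lambda_j\ge0$, and $\|(\beta_jK_j)^{-1}\|\le1/2$ if $\lambda_j<0$. This gives the bound. The identity follows by summing the geometric series, where $\sum_{m<0}X^m=-(1-X)^{-1}$.
\end{proof}

\section{Multi--species $q$--TAZRP}\label{S3}

\subsection{Dynamics}
Extend the rates $b_s>0$ periodically. In the configuration $\eta$, a particle of species $a$ jumps from $s$ to $s+1$ with total rate
\[
b_s\,q^{\eta_1^s+\cdots+\eta_{a-1}^s}[\eta_a^s]_q .
\]
These rates add up to $b_s[\eta_1^s+\cdots+\eta_n^s]_q$. As in \cite{WW,LSW}, the one--particle function is
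\[
\varphi(y,x;z)=-\frac1{b_x}\prod_{s=y}^x\frac{b_s}{b_s-z}.
\]
It is a polynomial in $z$ if $x<y$, equals $1/(z-b_y)$ if $x=y$, and is $O(z^{-2})$ at infinity if $x>y$. Moreover,
\begin{equation}\label{phi}
b_x\varphi(y,x;z)-b_{x-1}\varphi(y,x-1;z)=z\,\varphi(y,x;z),\qquad \varphi(y,x+L;z)=\beta(z)\varphi(y,x;z).
\end{equation}

\subsection{Statement of the main theorem}

\begin{theorem}\label{Main}
Start the multi--species $q$--TAZRP on the ring from any configuration $(\by,\mu)$, and let $\eta$ have sorted representative $(\bx,\nu)$. Then for all $\theta\in\mathbb{C}^n$,
\[
\E\left[\theta^{J(t)}1_{\{\eta(t)=\eta\}}\right]=\frac1{W(\eta)}\sum_{\sigma\in S(N)}\int_{(\cC')^N}\Big[A_\sigma\prod_{j=1}^N(1-\beta_jK_j)^{-1}e_\mu\Big]_\nu\ \prod_{j=1}^N\varphi(y_j,x_{\sigma(j)};z_j)e^{-z_jt}\,dz,
\]
where $\cC'$ is a sufficiently large circle centered at the origin. The choice $\theta_1=\cdots=\theta_n=1$ gives the transition probabilities.
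\end{theorem}

\begin{corollary}\label{Line}
For the multi--species $q$--TAZRP on $\Z$ with bounded rates $b_s>0$ and any initial configuration $(\by,\mu)$ of $N$ particles,
\[
\mathrm{Prob}(\eta(t)=\eta)=\frac1{W(\eta)}\sum_{\sigma\in S(N)}\int_{(\cC')^N}[A_\sigma e_\mu]_\nu\prod_{j=1}^N\varphi(y_j,x_{\sigma(j)};z_j)e^{-z_jt}\,dz .
\]
\end{corollary}
\begin{proof}
After a translation, all $x_i$ and $y_i$ lie in some interval $[1,L]$. The process on $\Z$ agrees with the process on the ring with rates $b_1,\ldots,b_L$ until a particle leaves site $L$. So the left side equals the probability on the ring that $\eta(t)=\eta$ and $J(t)=0$. Now set $\theta=0$, which makes every $K_j$ zero.
\end{proof}

\begin{remark}\label{Mallows}
Suppose that $\mu$ is random, with the $q$--exchangeable law $q^{\inv(\mu)}\prod_a[N_a]_q^!/[N]_q^!$. By Lemma \ref{Sym}(a), the mean of $e_\mu$ is $\mathcal Te_k/[N]_q^!$, on which $T_1,\ldots,T_{N-1}$ act by $q$. The factor $[A_\sigma e_\mu]_\nu$ in Corollary \ref{Line} therefore averages to
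\[
\frac{q^{\inv(\nu)}\prod_a[N_a]_q^!}{[N]_q^!}\;a_\sigma ,
\]
which is the factorization found in \cite{K}. This reduction does not extend to the ring, since $\mathcal Te_k$ is in general not an eigenvector of $\Omega$. When $n=1$, the $K_j$ are the scalars $\theta_1\prod_{i\ne j}S(z_i,z_j)$, and expanding the geometric series gives a sum over windings as in Theorem 3 of \cite{LSW}.
\end{remark}

\subsection{Proof of Theorem \ref{Main}}
Assume first that $\theta$ is large. For every $\bx\in\Z^N$, define
\begin{equation}\label{U}
U(\bx;t)=\sum_{w\in\hS(N)}I_w(\bx;t)\,e_\mu,\qquad I_w(\bx;t)=\int_{\cC^N}A_w(z)\prod_{j=1}^N\varphi(y_j,x_{w(j)};z_j)e^{-z_jt}\,dz .
\end{equation}
By \eqref{phi} and Lemma \ref{Sum}, the series converges absolutely and can be differentiated term by term. Replacing $w$ by $\omega w$ gives
\begin{equation}\label{period}
U(x_2,\ldots,x_N,x_1-L;t)=\Omega\,U(x_1,\ldots,x_N;t).
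\end{equation}

\subsubsection{The master equation}
Let $\delta_i$ be the $i$th unit vector of $\Z^N$, and set $D_iU(\bx)=b_{x_i}U(\bx)-b_{x_i-1}U(\bx-\delta_i)$. By \eqref{phi}, $D_i$ multiplies the integrand of $I_w$ by $z_{w^{-1}(i)}$. Hence
\begin{equation}\label{free}
\frac{d}{dt}U=-\sum_{i=1}^ND_iU .
\end{equation}
We claim that
\begin{equation}\label{BC}
T_iU(\bx)=qU(\bx)\quad\text{and}\quad D_iU(\bx)=T_iD_{i+1}U(\bx)\qquad\text{whenever }x_i=x_{i+1}.
\end{equation}
To see this, pair $w$ with $s_iw$. Put $z=z_{w^{-1}(i)}$, $z'=z_{w^{-1}(i+1)}$ and $R=R_i(z,z')$, so that $A_{s_iw}=RA_w$. The two integrands have the same scalar factor when $x_i=x_{i+1}$. Thus \eqref{BC} follows from
\[
(T_i-q)(1+R)=0,\qquad z+z'R=T_i(z'+zR),
\]
and these identities hold on both eigenspaces of $T_i$.

By \eqref{coord} and the first relation in \eqref{BC}, there is a function $p(\eta;t)$ such that
\begin{equation}\label{p}
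[U(\bx;t)]_\nu=q^{\inv_\bx(\nu)}W(\eta)\,p(\eta;t)
\end{equation}
for every representative $(\bx,\nu)$ of $\eta$. We show that $p$ solves the master equation.

Let $(\bx,\nu)$ be sorted, and let $i_0,\ldots,i_1$ be the indices of the particles at an occupied site $s$. By \eqref{BC}, $D_iU=T_iT_{i+1}\cdots T_{i_1-1}D_{i_1}U$ for $i_0\le i\le i_1$. Take the $\nu$--coordinate using \eqref{coord}. The letter $\nu_i$ moves to place $i_1$, and a factor $q$ appears each time it passes an equal letter. Therefore
\begin{equation}\label{site}
\sum_{i=i_0}^{i_1}[D_iU(\bx)]_\nu=\sum_{a:\,\eta_a^s>0}[\eta_a^s]_q\Big(b_s[U(\bx)]_{\nu^{(a)}}-b_{s-1}[U(\bx-\delta_{i_1})]_{\nu^{(a)}}\Big),
\end{equation}
where $\nu^{(a)}$ is $\nu$ with one letter $a$ at site $s$ moved to place $i_1$.

Since $\inv_\bx(\nu^{(a)})=\eta_{a+1}^s+\cdots+\eta_n^s$, the first terms in \eqref{site} add up to
\[
W(\eta)\cdot b_s[\eta_1^s+\cdots+\eta_n^s]_q\;p(\eta).
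\]
For the second terms, let $\zeta$ be obtained from $\eta$ by moving a particle of species $a$ from $s$ back to $s-1$. If $s>1$, then $(\bx-\delta_{i_1},\nu^{(a)})$ represents $\zeta$, with the moved particle listed first at its site. If $s=1$, the same is true after applying \eqref{period}, which contributes a factor $\theta_a$. Since $[\eta_a^s]_qW(\zeta)=[\zeta_a^{s-1}]_qW(\eta)$, the second term for the species $a$ is
\[
-W(\eta)\cdot\theta_a^{1_{\{s=1\}}}\,b_{s-1}\,q^{\zeta_1^{s-1}+\cdots+\zeta_{a-1}^{s-1}}[\zeta_a^{s-1}]_q\;p(\zeta).
\]
Summing over $s$ and dividing by $W(\eta)$ turns \eqref{free} into the master equation for $p$.

\subsubsection{The initial condition}

\begin{lemma}\label{Vanish}
Let $\bx,\by\in\mathcal W$ and $w\in\hS(N)$, and put $d_j=x_{w(j)}-y_j$.

(a) If some $d_j<0$, then $I_w(\bx;t)=0$ for all $t$.

(b) If some $d_j>0$, then $I_w(\bx;0)=0$.

(c) If all $d_j=0$, then $\bx=\by$, the element $w$ lies in the stabilizer of $\by$ in $S(N)$, and $I_w(\bx;0)=T_w$.
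\end{lemma}
\begin{proof}
The numbers $d_j$ and $j-w(j)$ depend only on $j$ modulo $N$. If $(i,j)$ is an inversion, then $d_i\le d_j$ and $i-w(i)<j-w(j)$. Order the variables $z_1,\ldots,z_N$ lexicographically by $(d_j,\,j-w(j))$, breaking ties arbitrarily. Then in each factor $R_\bullet(z_i,z_j)$ of $A_w$, the variable $z_i$ comes before $z_j$.

(a) The first variable $z_i$ has $d_i<0$, so its factor $\varphi$ is a polynomial. The poles of $A_w$ in $z_i$ are at points $z_j/q$, which lie outside $\cC$. So the integral over $z_i$ is zero.

(b) The last variable $z_j$ has $d_j>0$. All poles in $z_j$ are at points $qz_i$ or $b_s$, which lie inside $\cC$. At $t=0$ the integrand is $O(z_j^{-2})$ at infinity, so the integral over $z_j$ is zero.

(c) We have $x_i\in[1,L]$ only for $1\le i\le N$, which gives the first two claims. The integrand is $A_w\prod_j(z_j-b_{y_j})^{-1}$. Integrate from the last variable to the first, each time taking the residue at infinity. This replaces every $R_i$ by $T_i$.
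\end{proof}

Thus $U(\bx;0)=1_{\{\bx=\by\}}\sum_wT_we_\mu$, where the sum runs over the stabilizer of $\by$. Apply Lemma \ref{Sym}(a) at each site and compare with \eqref{p}. We find that $p(\cdot\,;0)$ is the indicator of the initial configuration. Hence $p=P$.

Finally, if $w=\sigma\tau^\lambda$ has some $\lambda_j<0$, then $x_{w(j)}\le0<y_j$, so $I_w=0$ by Lemma \ref{Vanish}(a). In the other terms, move all contours to $\cC'$ and sum over $\lambda\in\Z_{\ge0}^N$. This proves the theorem for large $\theta$. Given $\Lambda>0$, both sides are holomorphic on the polydisc $\max_a|\theta_a|<\Lambda$ once $\rho'$ is large enough. For large $\Lambda$ they agree on a nonempty open subset, and so on the whole polydisc. \qed

\section{Multi--species ASEP}\label{S4}

\subsection{Dynamics and statement of the theorem}
Now $N\le L$ and the positions lie in $\mathcal W^+$. Regard a hole as having species $\infty$. If sites $s$ and $s+1$ contain the species $a$ and $a'$ respectively, they exchange their contents at rate $1$ if $a<a'$ and at rate $q$ if $a>a'$. Put
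\[
\epsilon(\xi)=\xi^{-1}+q\xi-1-q .
\]
The matrices $A_\sigma$ and $K_j$ are the same as before, written in the variables $\xi_j$ by means of \eqref{cxi}.

\begin{theorem}\label{MainASEP}
Start the multi--species ASEP on the ring from any configuration $(\by,\mu)$. For large $\theta$, and with the circles $\cC,\cC'$ of section \ref{Contours},
\[
\E\left[\theta^{J(t)}1_{\{\eta(t)=(\bx,\nu)\}}\right]=\sum_{\sigma\in S(N)}\int_{(\cC'-\cC)^N}\Big[A_\sigma\prod_{j=1}^N(1-\xi_j^LK_j)^{-1}e_\mu\Big]_\nu\ \prod_{j=1}^N\xi_j^{x_{\sigma(j)}-y_j-1}e^{\epsilon(\xi_j)t}\,d\xi .
\]
\end{theorem}

By Lemma \ref{Sum}, the right side is the $\nu$--coordinate of
\begin{equation}\label{UASEP}
U(\bx;t)=\sum_{w\in\hS(N)}I_w(\bx;t)\,e_\mu,\qquad I_w(\bx;t)=\int_{\cC^N}A_w\prod_{j=1}^N\xi_j^{x_{w(j)}-y_j-1}e^{\epsilon(\xi_j)t}\,d\xi .
\end{equation}
This series converges absolutely for every $\bx\in\Z^N$ and can be differentiated term by term.

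\begin{remark}
Nothing is lost by taking $\theta$ large, because Cauchy's formula on a large torus recovers every probability $\mathrm{Prob}(\eta(t)=\eta,\ J(t)=J)$. In particular, since $I_w$ is homogeneous in $\theta$ of degree $\deg w$,
\[
\mathrm{Prob}(\eta(t)=(\bx,\nu))=\sum_{m\in\Z}\ \sum_{\deg w=m}\big[I_w(\bx;t)e_\mu\big]_\nu\Big|_{\theta_1=\cdots=\theta_n=1}.
\]
The terms with $w\in S(N)$ make up the formula of \cite{TW2} on $\Z$, and Remark \ref{Mallows} applies to them. For $n=1$, the terms of degree zero make up the series in Theorem 1 of \cite{LSW}.
\end{remark}

\subsection{Proof of Theorem \ref{MainASEP}}

\subsubsection{The master equation}
Let $P(\bx;t)\in V$ have coordinates $P((\bx,\nu);t)$. Extend it by the rule \eqref{period} to all $\bx$ with $x_1>\cdots>x_N>x_1-L$. With $i$ running over $\Z/N\Z$, the master equation reads
\[
\frac d{dt}P(\bx)=\sum_{i:\,x_i-x_{i+1}\ge2}\Big(P(\bx-\delta_i)+qP(\bx+\delta_{i+1})-(1+q)P(\bx)\Big)+\sum_{i:\,x_i-x_{i+1}=1}(T_i-q)P(\bx).
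\]
Indeed, $T_i-q$ generates the exchanges of two adjacent particles, and the factors of $\theta$ in $\Omega$ and $T_0$ record the crossings of the bond $(L,L+1)$.

As before, $U$ satisfies \eqref{period}. By the definition of $\epsilon$, it also satisfies
\[
\frac d{dt}U(\bx)=\sum_i\Big(U(\bx-\delta_i)+qU(\bx+\delta_{i+1})-(1+q)U(\bx)\Big).
\]
So $U$ solves the master equation provided that
\[
U(\bx-\delta_i)+qU(\bx+\delta_{i+1})=(T_i+1)U(\bx)\qquad\text{whenever }x_i=x_{i+1}+1 .
\]
Pair $w$ with $s_iw$, and put $\xi=\xi_{w^{-1}(i)}$, $\xi'=\xi_{w^{-1}(i+1)}$ and $R=R_i(z,z')$. The condition follows from
\[
(1+q\xi\xi')(1+R)=(T_i+1)(\xi+\xi'R).
\]
On the eigenspace $T_i=-1$ both sides vanish, and on the eigenspace $T_i=q$ this is \eqref{cxi}.

\subsubsection{Deforming the integrand}\label{Deform}
It remains to prove that $\sum_wI_w(\bx;0)=1_{\{\bx=\by\}}\mathrm{Id}$ for $\bx,\by\in\mathcal W^+$. From now on, put
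\[
d_j=d_j(w)=y_j-x_{w(j)} .
\]
Since $A_w$ is holomorphic inside the contours, $I_w(\bx;0)=0$ unless all $d_j\ge0$. The sum
\[
D=\sum_{j=1}^Nd_j=\sum_{j=1}^N(y_j-x_j)-L\deg w
\]
depends only on the degree of $w$. Fix the degree, and let $\mathcal A$ be the finite set of $w$ of that degree with all $d_j\ge0$. If $D<0$, then $\mathcal A$ is empty. If $D=0$, then $\mathcal A$ is empty unless $\bx=\by$, in which case it contains only the identity, which contributes $\mathrm{Id}$. So the theorem follows from the next statement.

\begin{proposition}\label{Cancel}
If $D>0$, then $\sum_{w\in\mathcal A}I_w(\bx;0)=0$.
\end{proposition}

The individual terms need not vanish when $N\ge3$. In the variable $z$, the contour $\cC$ can be shrunk to a small circle around $1$, and
\[
\xi^{-d-1}\,\frac{d\xi}{dz}=(q-1)\frac{(1-qz)^{d-1}}{(1-z)^{d+1}} .
\]
Choose this circle $\cC_1$ so that the closed disc it bounds is disjoint from $q$ times that disc. For $p>0$ and $x\le y$, define
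\[
f(x,y;z)=(q-1)\,p^{-y}\,\frac{\prod_{s=x+1}^{y-1}(1-qp^{-s}z)}{\prod_{s=x}^{y}(1-p^{-s}z)} .
\]
Take $\gamma=p^{-L}$ in Proposition \ref{Cocycle}, and set
\[
I_w^{(p)}=\int_{\cC_1^N}A_w(z)\prod_{j=1}^Nf(x_{w(j)},y_j;z_j)\,dz .
\]
Then $I_w^{(p)}\to I_w(\bx;0)$ as $p\to1$. Since $\mathcal A$ is finite, it suffices to prove that $\sum_{w\in\mathcal A}I_w^{(p)}=0$ for $p\ne1$ close to $1$ with $q\notin p^{\Z}$.

For such $p$, the functions $A_w$ with $w\in\mathcal A$ are holomorphic inside the contours. The poles of $f(x,y;z)$ inside $\cC_1$ are simple and lie at $z=p^m$ for $x\le m\le y$. The residue at $p^m$ is $\alpha(m-x)\,\alpha'(y-m)$, where
\[
\alpha(r)=\frac{(q;p)_r}{(p;p)_r},\qquad\alpha'(r)=p^{-r}\frac{(q;p^{-1})_r}{(p^{-1};p^{-1})_r}.
\]
Therefore
\begin{equation}\label{wt}
I_w^{(p)}=\sum_m\mathrm{wt}(w,m),\qquad \mathrm{wt}(w,m)=A_w(p^{m_1},\ldots,p^{m_N})\prod_{i=1}^N\alpha(m_i-x_{w(i)})\,\alpha'(y_i-m_i),
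\end{equation}
where the sum runs over all choices of integers $m_i\in[x_{w(i)},y_i]$, which we call \emph{marks}. Extend the marks by $m_{i+N}=m_i-L$. By the choice of $\gamma$, we then have $z_i=p^{m_i}$ for all $i\in\Z$.

\subsubsection{Proof of Proposition \ref{Cancel}}
The sequences $\bx$ and $\by$ are strictly decreasing. So for $w\in\mathcal A$,
\begin{equation}\label{nest}
(j,i)\text{ is an inversion of }w\quad\Longleftrightarrow\quad x_{w(j)}<x_{w(i)}\le y_i<y_j .
\end{equation}
Let $j(w)$ be the smallest $j\in\{1,\ldots,N\}$ at which $d_j(w)$ is maximal. The maximum is at least $1$, because $D>0$.

Fix $j\in\{1,\ldots,N\}$, an integer $d\ge1$, and the marks $m_i$ for all $i\not\equiv j$. Let $\mathcal E$ be the set of $w\in\mathcal A$ such that $j(w)=j$, $d_j(w)=d$, and $m_i\in[x_{w(i)},y_i]$ for all $i\not\equiv j$. Set
\[
F(w)=\sum_{m_j=y_j-d}^{y_j}\mathrm{wt}(w,m).
\]
Each pair $(w,m)$ occurs for exactly one choice of the fixed data. So it is enough to show that $\sum_{w\in\mathcal E}F(w)=0$.

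For $1\le s\le L$, let $B_s=\{i\in\Z:\ i\not\equiv j,\ m_i=s\}$. The union $B$ of these sets contains exactly one element of each residue class other than that of $j$. Permutations of the sets $B_s$ therefore extend periodically, and they form a subgroup $\Gamma\cong\prod_s\mathrm{Sym}(B_s)$ of $\hS(N)$. The elements of $\Gamma$ have degree zero, fix $j$, and preserve the marks.

Let $w\in\mathcal E$ and $u\in\Gamma$. For $i\not\equiv j$ we have $x_{wu(i)}\le m_{u(i)}=m_i\le y_i$. So $wu\in\mathcal A$, and the marks are allowed for $wu$. Replacing $w$ by $wu$ only permutes the factors $\alpha$ in \eqref{wt}. By Proposition \ref{Cocycle}(b),
\[
F(wu)=\sgn(u)F(w).
\]
Let $\chi_i=1$ if $i$ is congruent to one of $1,\ldots,j-1$, and $\chi_i=0$ otherwise. Then $wu\in\mathcal E$ if and only if $y_i-x_{wu(i)}\le d-\chi_i$ for all $i\in B$. Hence
\begin{equation}\label{det}
\sum_{w'\in\mathcal E\cap w\Gamma}F(w')=F(w)\prod_{s=1}^L\det M_s,\qquad M_s=\Big(1_{\{x_{w(i')}\ge y_i-d+\chi_i\}}\Big)_{i,i'\in B_s}.
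\end{equation}
The matrices $M_s$ have ones on the diagonal. We show that \eqref{det} is always zero. Let $H$ be the set of $i\in\Z$ such that $(j,i)$ is an inversion of $w$.

\medskip
\noindent\emph{Case 1: the marks $m_i$, $i\in H$, are distinct.} Fix $z_i=p^{m_i}$ for $i\not\equiv j$, and consider
\[
z_j\longmapsto A_w(z)\,f(x_{w(j)},y_j;z_j).
\]
Since $d_j$ is maximal, \eqref{nest} shows that $w$ has no inversion of the form $(i,j)$. So the factors of $A_w$ which involve $z_j$ are $R_\bullet(z_j,p^{m_i})$ for $i\in H$. They are bounded at infinity, and have simple poles at the distinct points $p^{m_i}/q$. By \eqref{nest}, $x_{w(j)}<m_i<y_j$, so $f$ vanishes at each of these points. Since $d\ge1$, the only poles of $f$ are the points $p^{m_j}$ with $y_j-d\le m_j\le y_j$, and $f=O(z_j^{-2})$ at infinity. The residues at these points therefore add up to zero, which says that $F(w)=0$.

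\medskip
\noindent\emph{Case 2: $m_i=m_{i'}$ for two distinct $i,i'\in H$.} By \eqref{nest}, both $y_i-x_{w(i')}$ and $y_{i'}-x_{w(i)}$ are at most $d-2$. Shift $i$ and $i'$ by the same multiple of $N$ so that they lie in some $B_s$. This does not change these differences, so $M_s(i,i')=M_s(i',i)=1$. Thus at least two permutations give nonzero terms in $\det M_s$, namely the identity and a transposition.

On the other hand, each row of $M_s$ is the indicator of a set $\{i':x_{w(i')}\ge\text{const}\}$, so the supports of the rows are nonempty and nested. If the rows were all different, their supports would have sizes $1,2,\ldots,|B_s|$, and only one permutation would give a nonzero term. So two rows are equal, and $\det M_s=0$.

\medskip
Summing \eqref{det} over the cosets of $\Gamma$ which meet $\mathcal E$ proves Proposition \ref{Cancel}, and with it Theorem \ref{MainASEP}. \qed

\section{Joint distribution of the currents}\label{S5}

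\subsection{Statement of the theorem}
Recall that $k_1\le\cdots\le k_N$ lists the species of the particles.

\begin{theorem}\label{Currents}
Let the initial configuration be $(\by,\mu)$ and let $\theta$ be large. Set
\[
\Phi=\prod_{j=1}^N\left(1-\frac{q^{N-j}}{\theta_{k_j}}\right)\cdot\Delta(z)\cdot\one\prod_{j=1}^N(1-\beta_jK_j)^{-1}e_\mu .
\]
For the inhomogeneous multi--species $q$--TAZRP on the ring,
\[
\E\big[\theta^{J(t)}\big]=\int_{(\cC'-\cC)^N}\Phi\ \prod_{j=1}^N\Bigg[\frac{e^{-z_jt}}{z_j}\prod_{s=1}^{y_j-1}\Big(1-\frac{z_j}{b_s}\Big)\Bigg]dz .
\]
For the multi--species ASEP on the ring,
\[
\E\big[\theta^{J(t)}\big]=\int_{(\cC'-\cC)^N}\Phi\ \prod_{j=1}^N\frac{\xi_j^{-y_j}e^{\epsilon(\xi_j)t}}{1-\xi_j}\,d\xi .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{Currents}}
We treat the two models together. For the ASEP, put $\varphi(y,x;z)=\xi^{x-y-1}$. Define
\[
g(y,x;z)=\frac1z\prod_{s=y}^{x-1}\frac{b_s}{b_s-z}\quad\text{($q$--TAZRP)},\qquad g(y,x;z)=\frac{\xi^{x-y-1}}{1-\xi}\quad\text{(ASEP)}.
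\]
In both cases $g(y,x+L;z)=\beta(z)g(y,x;z)$. Let $W_0(\bx)=\prod_s[\#\{i:x_i=s\}]_q^!$. For disjoint subsets $P,Q$ of $\{1,\ldots,N\}$, let
\[
h(P,Q)=\prod_{j\in P,\ i\in Q}\frac{z_i-qz_j}{z_i-z_j}.
\]
If $|P|=r$, then \eqref{scalar} and Lemma \ref{Sym}(b), applied to $P$ and to its complement $P^c$, give
\begin{equation}\label{coset}
[r]_q^!\,[N-r]_q^!\;\Delta\,h(P,P^c)\,\one=\sum_{\sigma:\ \sigma(P)=\{1,\ldots,r\}}\one A_\sigma .
\end{equation}

\subsubsection{Summing over the positions}
\begin{lemma}\label{Window}
With $\bx$ running over $\mathcal W$ for the $q$--TAZRP and over $\mathcal W^+$ for the ASEP,
\[
\sum_\bx\sum_{\sigma\in S(N)}\frac{\prod_j\varphi(y_j,x_{\sigma(j)};z_j)}{W_0(\bx)\,\Delta(\sigma\cdot z)}=\prod_jg(y_j,1;z_j)\sum_{P}(-1)^{|P|}q^{\binom{|P|}2}h(P,P^c)\prod_{j\in P}\beta_j .
\]
\end{lemma}
\begin{proof}
On functions of subsets of $\{1,\ldots,N\}$, consider the associative product
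\[
(F*F')(P)=\sum_{Q\subseteq P}F(P\setminus Q)\,F'(Q)\,h(P\setminus Q,Q).
\]
Let $G_s(P)=\prod_{j\in P}g(y_j,s;z_j)$ and $F_s(P)=\prod_{j\in P}\varphi(y_j,s;z_j)$, except that for the ASEP we set $F_s(P)=0$ if $|P|\ge2$. Group the terms on the left side according to the sets $\{j:x_{\sigma(j)}=s\}$. By Lemma \ref{Sym}(b), the sum over the orderings of these sets cancels $W_0(\bx)$. So the left side is the value of $F_L*\cdots*F_1$ at $\{1,\ldots,N\}$.

We claim that $G_{s+1}*F_s=G_s$. For the $q$--TAZRP, after dividing by $G_{s+1}(P)$ the claim is
\[
\sum_{Q\subseteq P}h(P\setminus Q,Q)\prod_{i\in Q}\Big(-\frac{z_i}{b_s}\Big)=\prod_{i\in P}\Big(1-\frac{z_i}{b_s}\Big).
\]
This holds because $\sum_{|Q|=r}h(P\setminus Q,Q)\prod_{i\in Q}z_i$ is the Hall--Littlewood polynomial indexed by $(1^r)$, which equals the $r$th elementary symmetric polynomial \cite[III, (2.2) and (2.8)]{M}. For the ASEP, the claim is
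\[
1+\sum_{i\in P}(\xi_i^{-1}-1)\,h(P\setminus\{i\},\{i\})=\prod_{i\in P}\xi_i^{-1}.
\]
Since $\xi^{-1}=(1-qz)/(1-z)$, this is the partial fraction expansion of $\prod_{i\in P}(u-qz_i)/(u-z_i)$, evaluated at $u=1$.

It follows that $G_{L+1}*F_L*\cdots*F_1=G_1$. By Lemma \ref{Sym}(b), $\sum_{|Q|=r}h(P\setminus Q,Q)$ is a $q$--binomial coefficient. So the $q$--binomial theorem shows that $P\mapsto(-1)^{|P|}q^{\binom{|P|}2}G_{L+1}(P)$ is the inverse of $G_{L+1}$. Multiply by this inverse on the left, and use $G_{L+1}(P)=G_1(P)\prod_{j\in P}\beta_j$.
\end{proof}

\subsubsection{Summing over the subsets}
The next identity is a form of the known relation between the quantum Knizhnik--Zamolodchikov equations and Macdonald operators; see \cite{Ka}. We give a direct proof.

\begin{lemma}\label{Mac}
$\displaystyle\sum_P(-1)^{|P|}q^{\binom{|P|}2}h(P,P^c)\ \one\prod_{j\in P}K_j^{-1}=\prod_{j=1}^N\Big(1-\frac{q^{N-j}}{\theta_{k_j}}\Big)\one$.
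\end{lemma}
\begin{proof}
If $\sigma(P)=\{1,\ldots,r\}$, then $\sigma\prod_{j\in P}\tau_j^{-1}=\omega^{-r}\sigma'$, where $\sigma'\in S(N)$ is given by $\sigma'(j)\equiv\sigma(j)-r \pmod N$. For fixed $r$, the map $(P,\sigma)\mapsto\sigma'$ is a bijection onto $S(N)$. So by \eqref{coset} and Lemma \ref{Sym}(b),
\[
[r]_q^!\,[N-r]_q^!\sum_{|P|=r}h(P,P^c)\ \one\prod_{j\in P}K_j^{-1}=\Delta^{-1}\,\one\,\Omega^{-r}\sum_{\sigma'}A_{\sigma'}=\one\,\Omega^{-r}\mathcal T .
\]
By Lemma \ref{Sym}(a), the value of the right side on any basis vector is
\[
\sum_{\sigma\in S(N)}q^{l(\sigma)}\prod_{j:\ \sigma(j)>N-r}\theta_{k_j}^{-1}=[r]_q^!\,[N-r]_q^!\;q^{-\binom r2}\sum_{|P|=r}\ \prod_{j\in P}\frac{q^{N-j}}{\theta_{k_j}} .
\]
Here we grouped the terms by $P=\{j:\sigma(j)>N-r\}$, and used that there are $\sum_{j\in P}(N-j)-\binom r2$ inversions between $P$ and $P^c$. Now cancel the factorials, multiply by $(-1)^rq^{\binom r2}$ and sum over $r$.
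\end{proof}

\subsubsection{Completing the proof}
We have $\E[\theta^{J(t)}]=\sum_\bx\one U(\bx;t)/W_0(\bx)$. For the ASEP this is clear, and for the $q$--TAZRP it follows from \eqref{p} and Lemma \ref{Sym}(a). Let $\Psi$ be the product of $\prod_jg(y_j,1;z_j)$ with the exponential factors in \eqref{U} or \eqref{UASEP}. By \eqref{scalar} and Lemma \ref{Window},
\[
\E\big[\theta^{J(t)}\big]=\sum_P(-1)^{|P|}q^{\binom{|P|}2}\sum_{\lambda\in\Z^N}\int_{\cC^N}\Psi\,\Delta\,h(P,P^c)\prod_{j\in P}\beta_j\cdot\one\prod_{j=1}^N(\beta_jK_j)^{\lambda_j}e_\mu .
\]
For each $P$, the series over $\lambda$ converges absolutely by \eqref{coset} and Lemma \ref{Sum}. So we may replace $\lambda_j$ by $\lambda_j-1$ for $j\in P$. This removes $\prod_{j\in P}\beta_j$ and inserts $\prod_{j\in P}K_j^{-1}$ after $\one$. Lemma \ref{Mac} then gives
\[
\E\big[\theta^{J(t)}\big]=\prod_{j=1}^N\Big(1-\frac{q^{N-j}}{\theta_{k_j}}\Big)\sum_{\lambda\in\Z^N}\int_{\cC^N}\Psi\,\Delta\cdot\one\prod_{j=1}^N(\beta_jK_j)^{\lambda_j}e_\mu .
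\]
Since $[N]_q^!\,\Delta\one=\sum_\sigma\one A_\sigma$, Lemma \ref{Sum} sums this series and gives the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BL} J. Baik and Z. Liu, Fluctuations of TASEP on a ring in relaxation time scale, arXiv:1605.07102.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BP} A. Borodin and L. Petrov, Higher spin six vertex model and symmetric rational functions, arXiv:1601.05770.

\bibitem{BW} A. Borodin and M. Wheeler, Coloured stochastic vertex models and their spectral theory, arXiv:1808.01866.

\bibitem{BuP} A. Bufetov and N. Pahuja, Periodic ASEP and random walks on affine Hecke algebra, arXiv:2609.10358.

\bibitem{EOS} E. Emsiz, E. M. Opdam and J. V. Stokman, Trigonometric Cherednik algebra at critical level and quantum many-body problems, arXiv:0804.0046.

\bibitem{FP} G. Z. Feh\'er and B. Pozsgay, The propagator of the finite XXZ spin-$\frac12$ chain, \emph{SciPost Phys.} 6 (2019).

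\bibitem{GMW} J. de Gier, W. Mead and M. Wheeler, Transition probability and total crossing events in the multi-species asymmetric exclusion process, arXiv:2109.14232.

\bibitem{J} M. Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, \emph{Lett. Math. Phys.} 11 (1986).

\bibitem{Ka} S. Kato, $R$ matrix arising from affine Hecke algebras and its application to Macdonald's difference operators, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{KL} M. Korhonen and E. Lee, The transition probability and the probability for the left-most particle's position of the $q$-totally asymmetric zero range process, \emph{J. Math. Phys.} 55 (2014).

\bibitem{K} J. Kuan, Probability distributions of multi-species $q$-TAZRP and ASEP as double cosets of parabolic subgroups, arXiv:1801.02313.

\bibitem{Lee} E. Lee, Exact formulas of the transition probabilities of the multi-species asymmetric simple exclusion process, \emph{SIGMA} 16 (2020), 139.

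\bibitem{Li} T. M. Liggett, Coupling the simple exclusion process, \emph{Ann. Probab.} 4 (1976).

\bibitem{LSW} Z. Liu, A. Saenz and D. Wang, Integral formulas of ASEP and $q$-TAZRP on a ring, arXiv:1905.02987.

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{P} S. Prolhac, Current fluctuations for the second class particle: joint statistics, arXiv:2503.10531.

\bibitem{SW} T. Sasamoto and M. Wadati, Exact results for one-dimensional totally asymmetric diffusion models, \emph{J. Phys. A} 31 (1998).

\bibitem{Sp} F. Spitzer, Interaction of Markov processes, \emph{Adv. Math.} 5 (1970).

\bibitem{T} Y. Takeyama, Algebraic construction of multi-species $q$-Boson system, arXiv:1507.02033.

\bibitem{TW} C. A. Tracy and H. Widom, Integral formulas for the asymmetric simple exclusion process, \emph{Comm. Math. Phys.} 279 (2008); erratum, 304 (2011).

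\bibitem{TW2} C. A. Tracy and H. Widom, On the asymmetric simple exclusion process with multiple species, arXiv:1105.4906.

\bibitem{WW} D. Wang and D. Waugh, The transition probability of the $q$-TAZRP ($q$-Bosons) with inhomogeneous jump rates, arXiv:1512.01612.

\end{thebibliography}

\end{document}
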